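\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fz}{\mathfrak z}
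\newcommand{\fO}{\mathfrak O}
\newcommand{\ee}{\mathbf e}
\newcommand{\hodge}{\underline{\omega}}
\newcommand{\KM}{\Lambda_{\mathrm{KM}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\title{Integral injectivity of the Kudla--Millson lift of genus~1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L$ be an even lattice of signature $(b,2)$, with $b>2$, that splits off a hyperbolic plane and has Witt rank $2$; the last condition is automatic if $b\ge5$. We prove that the Kudla--Millson lift of genus $1$ associated to $L$ remains injective modulo every prime $\ell\ge5$. This includes the primes dividing the discriminant, and holds for every arithmetic subgroup. More precisely, $24$ times any cusp form with integral Fourier coefficients is the integral of the Kudla--Millson theta form over an integral $2$-cycle. The constant $24$ is optimal up to a factor $2$.
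\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Kudla--Millson lift \cite{KM90} turns elliptic cusp forms into closed $2$-forms on orthogonal Shimura varieties. It is adjoint to the singular theta lift of Borcherds \cite{BF04}, and its kernel governs the relations among Heegner divisors. Let $U$ be the hyperbolic plane. Bruinier proved that the lift is injective for lattices of signature $(b,2)$ that split off $U\oplus U$ \cite{Bru02}, or more generally $U\oplus U(N)$ \cite{Bru14}. Zuffetti \cite{Zuf} gave a second proof by unfolding the theta integrals, which was extended to general signature in \cite{MZ}. Recently Metzler \cite{Met} showed that one hyperbolic plane suffices if $b>3$, or if $b=3$ and the Witt rank is $1$. Without a hyperbolic plane the lift can have a kernel; see \cite[Section~6.1]{Bru14}.

These results concern complex vector spaces. However, the source and the target of the lift both carry integral structures, given by Fourier coefficients and by periods. In this article we prove that the lift is a \emph{split} injection for these structures, up to a factor $24$ that depends neither on the lattice nor on the arithmetic group.

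Let us state the results. Let $L$ be an even lattice of signature $(b,2)$, with quadratic form $q(\lambda)=(\lambda,\lambda)/2$ and dual lattice $L'$, and put $k=1+b/2$. We denote by $M^k_L$ and $S^k_L$ the spaces of modular forms and cusp forms of weight $k$ for the Weil representation $\rho_L$ on $\CC[L'/L]$. The group $S^k_L(\ZZ)$ of cusp forms with integral Fourier coefficients spans $S^k_L$ by \cite{McG}. Let $\cD$ be the Hermitian domain of $L$, and let $\Gamma(L)\subset\SO^+(L)$ be the discriminant kernel. For a torsion-free subgroup $\Gamma\subset\Gamma(L)$ of finite index we put $X_\Gamma=\Gamma\backslash\cD$. The Kudla--Millson theta form $\Theta(\tau,z,\varphi_{\mathrm{KM}})$ transforms with weight $k$ under $\rho_L$ in $\tau=x+iy\in\HH$, and is a closed $2$-form on $X_\Gamma$ in the variable $z$.

\begin{defi}
The \emph{Kudla--Millson lift} of $f\in S^k_L$ and the \emph{theta series} of $C\in H_2(X_\Gamma,\ZZ)$ are
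\[
\KM(f)=\int_{\SL_2(\ZZ)\backslash\HH}y^k\big\langle f(\tau),\Theta(\tau,z,\varphi_{\mathrm{KM}})\big\rangle\frac{dx\,dy}{y^2},
\qquad
\theta_C(\tau)=\int_C\Theta(\tau,z,\varphi_{\mathrm{KM}}).
\]
We write $H_2^0(\Gamma)\subset H_2(X_\Gamma,\ZZ)$ for the classes on which the Hodge bundle has degree zero.
\end{defi}

For $C\in H_2^0(\Gamma)$ the series $\theta_C$ lies in $S^k_L(\ZZ)$, since its coefficients are the intersection numbers of $C$ with the Heegner divisors. Moreover $\int_C\KM(f)$ equals the Petersson product $(f,\theta_C)$.

\begin{thm}\label{thm:main}
Let $L$ be an even lattice of signature $(b,2)$, with $b>2$, that splits off $U$. If $b\le4$, assume also that $L$ has Witt rank $2$. For every $g\in S^k_L(\ZZ)$ and every torsion-free subgroup $\Gamma\subset\Gamma(L)$ of finite index there exists $C\in H_2^0(\Gamma)$ with $\theta_C=24g$. Equivalently,
\[
\int_C\KM(f)=24\,(f,g)\qquad\text{for every } f\in S^k_L.
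\]
\end{thm}

The hypotheses hold for all lattices with $b>2$ that split off $U\oplus U(N)$. The theorem shows at once that $\KM$ is injective, even in cohomology. To reduce the lift modulo primes, consider the lattice
\[
S^\sharp=\{f\in S^k_L : (f,g)\in\ZZ\text{ for all }g\in S^k_L(\ZZ)\}.
\]
The lifts of its elements have integral periods over $H_2^0(\Gamma)$.

\begin{cor}\label{cor:main}
Let $L$ and $\Gamma$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item For every prime $\ell\ge5$, the map $\KM\colon S^\sharp/\ell S^\sharp\to\operatorname{Hom}(H_2^0(\Gamma),\ZZ/\ell)$ is injective.
\item The image of $H_2(X_\Gamma,\ZZ[1/6])$ under $C\mapsto\theta_C$ consists of all forms in $M^k_L$ with coefficients in $\ZZ[1/6]$ whose constant term is supported on $0\in L'/L$.
\end{enumerate}
\end{cor}

The proof also gives a converse theorem for Borcherds products modulo prime powers; see Theorem~\ref{thm:converse}.

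The arguments available over $\CC$ rest on the non-vanishing of integrals or of $L$-values, and do not control indices. We argue instead as follows. Let $n$ be a power of a prime $\ell$, and suppose that a combination $Z$ of Heegner divisors meets all cycles in $H_2^0(\Gamma)$ with multiplicity divisible by $n$. In Section~\ref{sec:kummer} we apply some difference operators to $Z$, and use Kummer theory to produce a modular form $F$ with the resulting divisor modulo $n$. The difference operators allow us to make $F$ rational and invariant under a Jacobi group. In Section~\ref{sec:FJ} we show that the first Fourier--Jacobi coefficient of the logarithmic derivative of $F$ has no poles modulo $n$. Here the primes of bad reduction are handled by the regular models of modular curves of Katz and Mazur. That coefficient yields a weakly holomorphic modular form, which accounts for $Z$ up to divisors coming from larger lattices. In Section~\ref{sec:inj} we remove the latter by induction.

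Several ingredients have precedents. The input of a Borcherds product is read off from the first Fourier--Jacobi coefficient of its logarithm in \cite{Bor95}, \cite{GN} and \cite{Kud16}. The induction follows the pattern of Bruinier's newform theory \cite[Section~3]{Bru14}. A model for the use of $q$-expansions modulo $\ell$ is Mazur's proof that the Hecke algebra is saturated in the endomorphism ring of $J_0(p)$; see \cite[II.9]{Maz}.

In Section~\ref{sec:23} we show that any constant replacing $24$ in Theorem~\ref{thm:main} is divisible by $12$, so that the primes $2$ and $3$ must be excluded from Corollary~\ref{cor:main}. We do not decide whether the best constant is $12$ or $24$. Our method needs a one-dimensional cusp, hence it does not apply to lattices of Witt rank $1$ with $b\in\{3,4\}$.

\section{The Kudla--Millson theta form and Heegner divisors}

In this section we recall the theorem of Kudla and Millson and introduce Heegner divisors modulo $n$. We fix a prime $\ell$ and a power $n$ of $\ell$, and write $e(t)=\exp(2\pi it)$.

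Let $V=L\otimes\QQ$, and let $G$ be the group of rational points in the identity component of $\SO(V\otimes\RR)$. We realize $\cD$ as a component of $\{[z]\in\mathbb P(V\otimes\CC):(z,z)=0,\ (z,\bar z)<0\}$, and denote by $\widetilde\cD$ the punctured cone over it. Let $\omega$ be the first Chern class of the tautological bundle.

Every $\lambda\in V$ with $q(\lambda)>0$ defines a divisor $\lambda^\perp\subset\cD$. A \emph{special divisor} is a formal combination of the $\lambda^\perp$, with coefficients in $\ZZ$ or $\ZZ/n$, that is invariant under an arithmetic subgroup $\Gamma\subset G$ and supported on finitely many orbits. If $\Gamma$ is torsion-free, then such a divisor $Z$ descends to $X_\Gamma$ and has intersection numbers $Z\cdot C$ with the classes $C\in H_2(X_\Gamma,\ZZ)$. The Heegner divisors are
\[
Z(m,\mu)=\sum_{\lambda\in L+\mu,\ q(\lambda)=m}\lambda^\perp,\qquad \mu\in L'/L,\quad 0<m\in\ZZ+q(\mu).
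\]

\begin{thm}[Kudla--Millson \cite{KM90}]
For $\Gamma\subset\Gamma(L)$ and $C\in H_2(X_\Gamma,\ZZ)$ we have
\[
\theta_C=-(\omega\cdot C)\,\fe_0+\sum_{m,\mu}\big(Z(m,\mu)\cdot C\big)\,e(m\tau)\,\fe_\mu\in M^k_L.
\]
\end{thm}

\begin{defi}
Let $\cP_L$ be the group of finitely supported functions $P(m,\mu)\in\ZZ/n$ on the pairs $(m,\mu)$ as above, such that $P(m,\mu)=P(m,-\mu)$. We put $P(\lambda)=P(q(\lambda),\lambda+L)$ for $\lambda\in L'$ of positive norm, $P(\lambda)=0$ for all other $\lambda\in V$, and
\[
Z(P)=\sum_{\lambda\in L'/\pm1}P(\lambda)\,\lambda^\perp .
\]
Let $H$ be a weakly holomorphic form of weight $2-k$ for $\bar\rho_L$, with Fourier coefficients $c_H(m,\mu)\in\ZZ_{(\ell)}$. We write $H(\lambda)=c_H(-q(\lambda),\lambda+L)$ for $\lambda\in L'$, and define $P_H\in\cP_L$ by $P_H(m,\mu)=c_H(-m,\mu)\bmod n$. The elements $P_H$ form a subgroup $\cW_L\subset\cP_L$.
\end{defi}

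If $L\subset L_1$ are even lattices in $V$, then pullback to $L_1'/L$ and extension by zero gives inclusions $\cP_{L_1}\subset\cP_L$ and $\cW_{L_1}\subset\cW_L$; see \cite[Section~3]{Bru14}. They do not change $Z(P)$.

We call $g\in S^k_L(\ZZ)$ \emph{even} if $c_g(m,\mu)$ is even whenever $2\mu=0$. For such $g$ the pairing
\[
\{P,g\}=\frac12\sum_{m,\mu}P(m,\mu)\,c_g(m,\mu)\in\ZZ/n
\]
is well defined, when computed with any symmetric integral lift of $P$. By the residue theorem it vanishes for $P\in\cW_L$. If $C\in H_2^0(\Gamma)$, then $\theta_C$ is even and
\begin{equation}\label{eq:pair}
Z(P)\cdot C=\{P,\theta_C\}.
\end{equation}

\begin{defi}
A special divisor $Z$ with coefficients in $\ZZ/n$ is \emph{trivial} if it is invariant under a torsion-free arithmetic group $\Gamma$ such that $Z\cdot C=0$ for all $C\in H_2^0(\Gamma)$.
\end{defi}

The condition passes to subgroups of finite index. Hence the trivial divisors form a $G$-stable group. It contains $Z(P)$ for all $P\in\cW_L$ by \eqref{eq:pair}.

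\section{Fourier expansions of orthogonal modular forms}

In this section we collect the arithmetic properties of modular forms on $\cD$ that we need, and construct an auxiliary Borcherds product. From now on $L$ is as in Theorem~\ref{thm:main}. Thus $L=U\oplus K$ with $K$ isotropic; for $b\ge5$ this is Meyer's theorem. Let $u$ be a primitive isotropic vector of $U$.

Modular forms of weight $\kappa$ are holomorphic functions on $\widetilde\cD$ that are homogeneous of degree $-\kappa$ and invariant under an arithmetic group. For an isotropic $u_1\in V\setminus\{0\}$ and for $\lambda\in V$ orthogonal to $u_1$, put
\[
\ee^\lambda=e\big((\lambda,z)/(u_1,z)\big),\qquad\text{so that}\quad \ee^{\lambda+tu_1}=e(t)\ee^\lambda .
\]
The imaginary part of $z/(u_1,z)$ ranges over an open cone $\cC(u_1)$ of negative vectors in $(u_1^\perp/\QQ u_1)\otimes\RR$. The \emph{Fourier expansion at $u_1$} of a modular form $A$ is $(u_1,z)^\kappa A(z)=\sum a(\lambda)\ee^\lambda$. Here $\lambda$ runs over representatives of the vectors in a lattice of $u_1^\perp/\QQ u_1$ that are non-negative on $\cC(u_1)$. For $u_1=u$ we take the representatives in $K\otimes\QQ$.

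Let $\cM$ be the graded ring of modular forms, for all arithmetic groups, with algebraic Fourier coefficients at $u$.

\begin{thm}[$q$-expansion principle]\label{thm:qexp}
\leavevmode
\begin{enumerate}
\item The ring $\cM$ is $G$-stable, and $\cM^\Gamma\otimes_{\bar\QQ}\CC$ is the ring of all modular forms for $\Gamma$.
\item At every cusp, the Fourier coefficients of a form in $\cM$ lie in a number field and are bounded at all places above $\ell$.
\item The action of $\Gal(\bar\QQ/\QQ)$ on the Fourier coefficients at $u$ preserves $\cM$ and $\cM^{\Gamma(L)}$. The resulting model of $\Gamma(L)\backslash\cD$ over $\QQ$ is the canonical one, and the divisors $Z(m,\mu)$ are defined over $\QQ$.
\end{enumerate}
\end{thm}

This is a combination of known results. The group $\operatorname{Spin}(V)$ is absolutely almost simple of $\QQ$-rank $2$, so all its arithmetic subgroups are congruence subgroups \cite{Rag}, \cite{PR}. Hence we are dealing with modular forms on Shimura varieties for $\operatorname{GSpin}(V)$. The rationality statements are the $q$-expansion principle for their canonical models; see \cite[Sections~4 and~5]{HM}. The summand $U$ ensures that the Shimura variety of the discriminant kernel is geometrically connected and that the cusp $u$ is rational. Boundedness follows from \cite[Theorem~1]{Mad}, which holds at every level: a non-zero multiple of a form extends to an integral toroidal compactification, whose completions at the boundary are completions of torus embeddings over the integers.

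\begin{lemma}\label{lem:psi}
Let $Z$ be a special divisor. There is a cusp form $\Psi\ne0$ for $\Gamma(L)$, with rational Fourier coefficients at $u$, that vanishes on the support of $Z$ and at all points of $\widetilde\cD$ with non-trivial stabilizer in $\Gamma(L)$, and that is the Borcherds product of a form $H_0$ with non-negative integral coefficients.
\end{lemma}

\begin{proof}
For large $t$ the lattice $L$ embeds primitively in the even unimodular lattice of signature $(24t+2,2)$; see \cite{Nik}. Let $\theta$ be the vector-valued theta series of the orthogonal complement, and let $H_0=j^s\Delta^{-t}\theta$, where $j$ is the modular invariant. This form has weight $2-k$ and non-negative integral coefficients. Given $m_0$, for large $s$ all $c_{H_0}(-m,\mu)$ with $0<m\le m_0$ are positive. By \cite[Theorem~13.3]{Bor98}, after replacing $H_0$ by a multiple, its Borcherds product $\Psi$ is a holomorphic modular form for $\Gamma(L)$ with integral coefficients at $u$. It vanishes on all $Z(m,\mu)$ with $m\le m_0$.

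If $\gamma\ne1$ fixes a point of $\widetilde\cD$, then $\gamma$ has finite order and the point is orthogonal to the positive definite space $(\gamma-1)V$. Next, let $J_1\subset V$ be an isotropic plane. If $\Psi$ vanishes on some $\lambda^\perp$ with $\lambda\perp J_1$, then it vanishes on the boundary curve of $J_1$, which lies in the closure of $\lambda^\perp$. Such $\lambda$ of positive norm exist since $b>2$, and these curves are dense in the boundary. Up to $\Gamma(L)$ there are only finitely many $\gamma$ and $J_1$, so it suffices to take $m_0$ large.
\end{proof}

By the same theorem of Borcherds, for every primitive isotropic $u_1\in L$ and every Weyl chamber $W\subset\cC(u_1)$, the Fourier expansion of $\Psi$ at $u_1$ has the form
\begin{equation}\label{eq:product}
c\,\ee^\rho\prod_{\substack{\lambda\in(L'\cap u_1^\perp)/\ZZ u_1\\ (\lambda,W)>0}}(1-\ee^\lambda)^{H_0(\lambda)},\qquad c\neq0 .
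\end{equation}

\section{The modular form attached to a trivial divisor}\label{sec:kummer}

In this section we realize trivial divisors, modulo $n$, as divisors of modular forms. The main point is to control the field of definition and the invariance group of these forms.

Fix a primitive isotropic vector $w\in K$ in the closure of $\cC(u)$, and define $N\ge1$ by $(w,K)=N\ZZ$. Let $J=\ZZ u+\ZZ w$, and let $\Gamma_J\subset\Gamma(L)$ be the stabilizer of $u\wedge w$. The transvections
\[
h_t(\lambda)=\lambda+t(\lambda,u)w-t(\lambda,w)u,\qquad t\in\QQ,
\]
lie in $G$ and commute with $\Gamma_J$, and $h_1\in\Gamma_J$. For a finite set $T$ of primes different from $\ell$ we define an operator on $h_1$-invariant divisors by
\[
\delta_T=\prod_{p\in T}\delta_p,\qquad \delta_p=p-\sum_{i=0}^{p-1}h_{i/p}.
\]

Let $\cG$ be the group of automorphisms of $\cM$ generated by $\Gamma_J$ and $\Gal(\bar\QQ/\QQ)$. It fixes the ring of forms for $\Gamma(L)$ with rational coefficients, over which $\cM$ is integral. Hence its orbits are finite. It acts on the tower of the varieties $X_\Gamma$ over $\bar\QQ$, on their divisors, and on the union $\cF$ of their function fields. The Fourier expansion at $u$ shows that, at any fixed level, a Galois automorphism conjugates $h_t$ to $h_{ct}$, where the integer $c$ approximates the cyclotomic character. Together with Theorem~\ref{thm:qexp}, this shows that $\cG$ fixes $\delta_TZ(P)$ for every $P\in\cP_L$.

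\begin{prop}\label{prop:kummer}
Let $P\in\cP_L$ be such that $\delta_TZ(P)$ is trivial. After enlarging $T$, there is a $\cG$-invariant modular form $F\ne0$ in $\cM$ with $\dv F\equiv\delta_TZ(P)\pmod n$.
\end{prop}

\begin{proof}
Let $Z=\delta_TZ(P)$ be trivial with respect to $\Gamma$. Then $Z\cdot C$ depends only on $\omega\cdot C$, for $C\in H_2(X_\Gamma,\ZZ)$. Choose a prime $p\notin T\cup\{\ell\}$. Since $\omega$ is $G$-invariant, $\delta_pZ$ vanishes on all of $H_2(X_{\Gamma'},\ZZ)$ for a smaller group $\Gamma'$. We add $p$ to $T$ and rename $\delta_pZ$ as $Z$. The class of $Z$ in $H^2(\Gamma',\ZZ/n)$ then lies in $\operatorname{Ext}(H_1(\Gamma',\ZZ),\ZZ/n)$. Such a class is inflated from a finite abelian quotient, so it vanishes on a subgroup $\Gamma''$ of finite index. The Kummer sequence embeds $\operatorname{Pic}(X_{\Gamma''})/n$, formed over $\bar\QQ$, in $H^2(X_{\Gamma''},\mu_n)$. Hence there is $F_1\in\cF^\times$ with $\dv F_1\equiv Z\pmod n$.

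For $\sigma\in\cG$ the divisor of $\sigma F_1/F_1$ is divisible by $n$. As $\cD$ is simply connected, this function has a meromorphic $n$-th root $r_\sigma$ on $\cD$. The root is fixed by an arithmetic group and algebraic over $\cF$, so it lies in $\cF$. We choose $r_\sigma$ depending only on $\sigma F_1$, so that finitely many functions occur. The quotients $r_{\sigma\sigma'}/(r_\sigma\cdot\sigma r_{\sigma'})$ are constant.

Choose an integer $a\ge1$ such that $h_a$ fixes all $\cG$-conjugates of $F_1$ and of the $r_\sigma$, and choose a prime $p\notin T$ not dividing $a\ell$. On $h_a$-invariant functions consider the homomorphism
\[
\delta(f)=f^p\Big/\prod_{i=0}^{p-1}f\circ h_{ia/p}.
\]
It commutes with $\cG$ and sends constants to $1$. Therefore $\sigma\mapsto\delta(r_\sigma)$ is a $1$-cocycle. It factors through the finite group by which $\cG$ acts on the field generated by the conjugates of $F_1$ and of the $\delta(r_\sigma)$. By Hilbert's Theorem 90 there is $r\in\cF^\times$ with $\delta(r_\sigma)=\sigma r/r$ for all $\sigma$. Thus $\delta(F_1)/r^n$ is $\cG$-invariant, with divisor $\delta_pZ$ modulo $n$. Write it as $A/B$ with modular forms $A,B\in\cM$. We may take them $\cG$-invariant, by multiplying both with the other conjugates of $B$. It remains to add $p$ to $T$ and put $F=AB^{n-1}$.
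\end{proof}

Let $F$ be such a form, and let $\Psi$ be given by Lemma~\ref{lem:psi} for $\delta_TZ(P)$. Let $\Gamma_F\supset\Gamma_J$ be the stabilizer of $F$ in $\Gamma(L)$, and let $\cR$ be the graded ring of modular forms for $\Gamma_F$ with rational Fourier coefficients at $u$.

\begin{lemma}\label{lem:val}
Consider a homomorphism from $\cR[1/\Psi]$ to a discrete valuation ring that does not kill $F$. The valuation of the image of $F$ is divisible by $n$.
\end{lemma}

\begin{proof}
The fraction field of $\cM^{\Gamma_F}$ is generated by $F$ over that of $\cM^{\Gamma(L)}$. Hence $\cM^{\Gamma_F}$ is Galois stable and equals $\cR\otimes\bar\QQ$. Since $\Psi$ is a cusp form, the theorem of Baily and Borel identifies the complex points of $\operatorname{Spec}\cR[1/\Psi]$ with $\Gamma_F\backslash\{z\in\widetilde\cD:\Psi(z)\ne0\}$. The action is free, so $\cR[1/\Psi]$ is regular. The divisor of $F$ on this variety is divisible by $n$. Therefore $F$ generates the $n$-th power of an ideal of $\cR[1/\Psi]$.
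\end{proof}

\section{The first Fourier--Jacobi coefficient modulo \texorpdfstring{$n$}{n}}\label{sec:FJ}

In this section we extract a weakly holomorphic modular form from $F$. For $d\mid N$ let $L_d=L+\ZZ w/d$. This is an even lattice that splits off $U$, and we abbreviate $\cP_d=\cP_{L_d}$. \emph{Throughout the section we assume that $N$ has a prime divisor $p_0\ge5$ different from $\ell$.} Our goal is the following result.

\begin{thm}\label{thm:key}
If $P\in\cP_L$ and $\delta_TZ(P)$ is trivial for some $T$, then $P\in\cW_L+\sum_{p\mid N}\cP_p$, where $p$ runs over the prime divisors of $N$.
\end{thm}

We enlarge $T$, and fix $F$, $\Psi$ and $\cR$, as in Section~\ref{sec:kummer}.

\subsection{A regular model of the boundary}
As a group, write $K=\ZZ w\oplus M$ with $M=L_0\oplus\ZZ\beta$, where $(L_0,w)=0$ and $(\beta,w)=-N$. The lattice $L_0$ is positive definite of rank $b-2>0$. Let $\alpha_0\colon M\to\ZZ$ be the coefficient of $\beta$. Replacing $\beta$ by $\beta-aw$ increases $(\beta,\beta)$ by $2aN$. We may thus assume that
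\begin{equation}\label{eq:ample}
(\lambda,\lambda)-N^2\alpha_0(\lambda)^2\quad\text{is positive definite on }M.
\end{equation}

Let $\widetilde L$ be the orthogonal sum of $U$, of a copy of $M$, and of a hyperbolic plane with isotropic basis $w,w'$ such that $(w,w')=-1$. We embed $L$ primitively in $\widetilde L$ by the identity on $U$, $w$ and $L_0$, and by $\beta\mapsto\beta+Nw'$. The tube domain of $\widetilde L$ at $u$ consists of points $\tau'w+\tau w'+\fz$ with $\tau\in\HH$ and $\fz\in M\otimes\CC$. In it, $\cD$ is cut out by $\alpha_0(\fz)=\tau/N$. We put $\zeta=e(\tau')$. The group $\Gamma(\widetilde L)$ contains the usual Jacobi group of $M$, whose subgroup $\SL_2(\ZZ)$ acts on $J$ in the standard way.

Let $\cE$ be the universal curve over the moduli stack of elliptic curves over $\ZZ_{(\ell)}$, with Hodge bundle $\hodge$. Write $(\lambda,\lambda)=\sum_{i\ge1}n_i\alpha_i(\lambda)^2$ on $M$, with $n_i\in\ZZ$ and $\alpha_i\in\operatorname{Hom}(M,\ZZ)$. The identity $\alpha^2=2(\alpha+\alpha')^2+2\alpha'^2-(\alpha+2\alpha')^2$ allows us to assume that none of these $\alpha_i$ vanishes on $L_0$. On $\cE\otimes M$ we consider
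\[
\cL=\bigotimes_{i\ge1}\alpha_i^*\big(\mathcal O(0)\otimes\hodge\big)^{n_i}.
\]
Over $\CC$, the sections of $\hodge^\kappa\otimes\cL^m$ are the weakly holomorphic Jacobi forms of weight $\kappa$ and index $M(m)$. The section $1$ of $\mathcal O(0)$ corresponds to the form
\[
\vartheta(\tau,y)=\big(e(y/2)-e(-y/2)\big)\prod_{r\ge1}\frac{(1-e(r\tau+y))(1-e(r\tau-y))}{(1-e(r\tau))^2}
\]
of weight $-1$ and index $1/2$.

Let $Y\subset\cE[N]$ be the locus of points of exact order $N$ in the sense of Drinfeld. By \cite[Theorem~5.1.1]{KaMa} it is regular, and finite flat over the moduli stack, \emph{also when $\ell$ divides $N$}. Since $p_0\mid N$, it is an affine scheme. Hence
\[
\cA=\alpha_0^{-1}(Y)\subset\cE\otimes M
\]
is a regular scheme, smooth and projective over $Y$, with geometrically connected generic fiber. The manifold $\cA(\CC)$ is the quotient of $\{\alpha_0(\fz)=\tau/N\}$ by its stabilizer in the Jacobi group. For a section $s$ of $\hodge^\kappa\otimes\cL^m$ on $\cA_\QQ$ we regard $s\zeta^m$ as a function of weight $\kappa$ on $\widetilde\cD$. It has a Fourier expansion at every primitive $u_1\in J$.

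\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}
\item The restriction $H^0(\cE\otimes M,\cL)\to H^0(\cA,\cL/n)$ is surjective.
\item A primitive $u_1\in J$ and an $\ell$-adic valuation of $\bar\QQ$ determine a generic point $\eta$ of the special fiber of $\cA$, such that the valuation of any $s$ at $\eta$ is the minimal valuation of the Fourier coefficients of $s\zeta^m$ at $u_1$. Every $\eta$ occurs. Here all valuations take the value $1$ on $\ell$.
\item Every $A\in\cR$ of weight $\kappa$ has an expansion $A=\sum_{m\ge0}A_m\zeta^m$ with $A_m\in H^0(\cA_\QQ,\hodge^\kappa\otimes\cL^m)$. For some $a$, all $\ell^aA_m$ extend to $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Base change to the affine scheme $Y_1(p_0)$, which is finite \'etale over the moduli stack. The base change $\cA'$ of $\cA$ is a relative Cartier divisor in an abelian scheme. Since $Y$ has degree at most $N^2$, both $\cL$ and $\cL(-\cA')$ are fiberwise ample by \eqref{eq:ample}, so they have no higher cohomology. Hence every section of $\cL/n$ on $\cA'$ lifts to a section of $\cL$ on the abelian scheme. Multiplication by $N/p_0$ defines a section of the finite \'etale map $\cA'\to\cA$. Given an element of $H^0(\cA,\cL/n)$, we extend it by zero to $\cA'$, lift it, and take the trace.

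(2) An element of $\SL_2(\ZZ)$ moving $u_1$ to $u$ replaces $\tau/N$ by $(c\tau+d)/N$ with $c,d$ coprime. So the expansion at $u_1$ is the value of $s$ on the Tate curve, with the Drinfeld point $e((c\tau+d)/N)$ and with the generic point of $\mathbb G_m\otimes L_0$. These data define a point of $\cA$ over the valuation ring of the Gauss valuation on Fourier series. The $j$-invariant and the abscissae of the $b-2$ generic points remain algebraically independent in the residue field. Hence the closed point maps to a generic point $\eta$ of the special fiber. The analytic trivializations of $\hodge$ and $\cL$ are integral generators there. Indeed, the first is the canonical differential of the Tate curve, and $\prod\vartheta(\tau,\alpha_i(\fz))^{n_i}$ is a unit both at $\eta$ and for the Gauss valuation. Finally, all Drinfeld points of the Tate curve occur, and every component of the special fiber of $Y$ dominates the moduli stack modulo $\ell$. Hence every $\eta$ occurs.

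(3) The line $V^\perp\subset\widetilde L\otimes\QQ$ injects into $(J^\perp/J)\otimes\QQ$, on which the Jacobi group acts trivially. An element of the Jacobi group that preserves $\cD$ therefore fixes $V^\perp$ pointwise. Since $L'$ is the projection of $\widetilde L'$, it restricts to an element of $\Gamma_J$. Thus $A_m$ is a holomorphic section on $\cA(\CC)$. It is algebraic by the growth condition at the cusps. It is defined over $\QQ$, because the Tate point attached to $u$ is rational and the expansion there has rational coefficients. The last claim follows from (2) and Theorem~\ref{thm:qexp}(2).
\end{proof}

The argument for (2) also shows that the elements of $H^0(\cE\otimes M,\cL)$ have Fourier coefficients in $\ZZ_{(\ell)}$.

Let $u_1\in J$ be primitive, and choose $w_1\in J$ with $u_1\wedge w_1=u\wedge w$. Then $w_1$ lies in the closure of $\cC(u_1)$. For $\lambda\perp u_1$ we put $\deg\lambda=(\lambda,w_1)$. We have $\ee^\lambda\circ h_t=e(t\deg\lambda)\ee^\lambda$, so $A_m\zeta^m$ is the part of degree $m$ of the expansion of $A$ at $u_1$.

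Given a rational $v\in\cC(u_1)$, we call $\lambda$ a \emph{wall} if $\deg\lambda>0>(\lambda,v)$. A lattice in $u_1^\perp/\QQ u_1$ contains only finitely many walls of bounded norm. Indeed, the projection of a wall to the plane spanned by $w_1$ and $v$ has square
\[
\frac{2(\lambda,w_1)(\lambda,v)}{(w_1,v)}+\frac{-(v,v)(\lambda,w_1)^2}{(w_1,v)^2},
\]
where both terms are positive, and the complement of that plane is positive definite.

Take $v$ in the closure of $W$ in \eqref{eq:product}. Only finitely many factors have negative degree, and we rewrite them by means of $1-\ee^\lambda=-\ee^\lambda(1-\ee^{-\lambda})$. If $\Psi_a$ is the first non-zero Fourier--Jacobi coefficient of $\Psi$, we obtain
\begin{equation}\label{eq:unit}
\Psi=\Psi_a\zeta^a\prod_{\deg\lambda>0}(1-\ee^\lambda)^{H_0(\lambda)}.
\end{equation}
For each $m>0$ the series $\sum_{\deg\lambda=m}H_0(\lambda)\ee^\lambda$ converges for all $(\tau,\fz)$. This is because $H_0(\lambda)$ grows at most exponentially in $|q(\lambda)|^{1/2}$ and vanishes for large $q(\lambda)$. Hence the quotients $\Psi_{a+m}/\Psi_a$ are regular on $\cA_\QQ$. By \eqref{eq:unit} their expansions are integral at every $u_1$. Lemma~\ref{lem:model}(2) and the normality of $\cA$ give
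\begin{equation}\label{eq:integral}
\Psi_{a+m}/\Psi_a\in H^0(\cA,\cL^m)\qquad\text{for all }m\ge0 .
\end{equation}

\subsection{The logarithmic derivative}
Let $\fO$ be a discrete valuation ring of mixed characteristic $(0,\ell)$. A non-zero $A\in\fO[[\zeta]][1/\ell]$ can be rescaled to an element of $\fO[[\zeta]]$ that is non-zero modulo the maximal ideal of $\fO$. It is then invertible in $(\fO/n)((\zeta))$, and we define
\[
\nu(A)=\text{the coefficient of $\zeta$ in }\frac{\zeta}{A}\frac{dA}{d\zeta},\qquad \nu(A)\in\fO/n .
\]
The map $\nu$ turns products into sums, so it extends to quotients and vanishes on $n$-th powers. It vanishes on constants and on $\zeta$, and sends $1+a_1\zeta+\cdots\in\fO[[\zeta]]$ to $a_1$. It is compatible with extensions of $\fO$.

Let $\eta$ be a generic point of the special fiber of $\cA$. Trivializing $\hodge$ and $\cL$ at $\eta$, we may apply $\nu$ to the Fourier--Jacobi expansion of $F$. This gives an element $\nu_\eta(F)\in\cL_\eta/n$, independent of the trivializations.

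\begin{prop}\label{prop:regular}
There exists $\phi\in H^0(\cE\otimes M,\cL)$ whose image in $\cL_\eta/n$ equals $\nu_\eta(F)$ for every $\eta$.
\end{prop}

\begin{proof}
Let $B$ be the local ring of $\cA$ at a point of the special fiber. The rings $B$ and $B[[\zeta]]$ are regular, hence factorial. Lemma~\ref{lem:model}(3) gives a homomorphism $\cR\to B[[\zeta]][1/\ell]$. By \eqref{eq:integral} the image of $\Psi$ is $\Psi_a\zeta^a$ times a unit of $B[[\zeta]]$. By Lemma~\ref{lem:val}, every prime of $B[[\zeta]]$ other than $\zeta$ and the primes of $B$ occurs in $F$ with multiplicity divisible by $n$. Thus
\[
F=c\,\zeta^i\,(1+\epsilon_1\zeta+\cdots)\,A^n,
\]
with $c$ in the fraction field of $B$ and the last two factors in $B[[\zeta]]$. It follows that $\nu_\eta(F)=\epsilon_1$ for all $\eta$ specializing to the chosen point. The divisor $n=0$ in $\cA$ has no embedded points, so the $\nu_\eta(F)$ glue to a section of $\cL/n$ on $\cA$. We conclude by Lemma~\ref{lem:model}(1).
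\end{proof}

We now compute the singular Fourier coefficients of $\phi$. Put $c_T=\prod_{p\in T}p$.

\begin{prop}\label{prop:cusp}
Let $u_1\in J$ be primitive, and let $\lambda_0\in L'\cap u_1^\perp$ satisfy $\deg\lambda_0=1$ and $q(\lambda_0)>0$. At every place above $\ell$, the coefficient of $\ee^{\lambda_0}$ in the expansion of $\phi\zeta|_\cD$ at $u_1$ is congruent modulo $n$ to
\[
-c_T\sum_{t\in\QQ/\ZZ}e(t)\,P(\lambda_0+tu_1).
\]
\end{prop}

\begin{proof}
We first construct a regular ring containing the expansions. Since $q(\lambda_0)>0$, there is a rational $v\in\cC(u_1)$ with $(\lambda_0,v)<0$. Choose a lattice $\Xi$ in a complement of $\QQ u_1$ in $u_1^\perp$, on which $\deg$ is integral. We take it so large that, modulo $\QQ u_1$, it contains $L'\cap u_1^\perp$ and the exponents of all forms in $\cR$ and of all functions $s\zeta^m$. Enlarging it further, we may write $\Xi=\ZZ\lambda_1\oplus\ZZ\lambda_2\oplus\Xi_0$ with
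\[
\deg\lambda_1=1,\quad(\lambda_1,v)=0,\qquad\deg\lambda_2=0,\quad(\lambda_2,v)>0,\qquad\Xi_0\perp v,w_1 .
\]
Put $\xi=\ee^{\lambda_1}$ and $x=\ee^{\lambda_2}$. Let $E$ be a number field containing the coefficients at $u_1$ of the finitely generated ring $\cR$, and all roots of unity that occur below. Fix a place of $E$ above $\ell$. Let $E'$ be the fraction field of $E[\Xi_0]$, and let $O\subset E'$ be the ring of the Gauss valuation. Then $R=O[[x,\xi]]$ is a regular local ring, and the expansion at $u_1$ is a homomorphism $\cR\to R[1/\ell]$.

Next we describe the primes of $R$ given by walls. Let $\lambda$ be a wall with primitive image in $\Xi$, such that $\ee^\lambda\in E[\Xi]$. Then $1-\ee^\lambda$ is prime in $E[\Xi]$. Up to a power of $x$ it equals $\pi=x^i-c\,\xi^j$, with $i,j>0$ and $c\in O^\times$, and $\pi$ is prime in $E'[x,\xi]$. The point of the segment from $v$ to $w_1$ that is orthogonal to $\lambda$ defines a grading, for which $\pi$ is homogeneous and $x,\xi$ have positive degrees. Hence $\pi$ is prime in $E'[[x,\xi]]$, and $\pi^m$ divides a series if and only if it divides all its homogeneous components. By Weierstrass division, the same holds in $R$. The homogeneous components of $F$ are Laurent polynomials in $E[\Xi]$. By the uniqueness of Fourier expansions along $\lambda^\perp$, they are all divisible by $\pi^m$ if and only if $F$ vanishes to order at least $m$ on $\lambda^\perp$. So the multiplicity of $\pi$ in $F$ is the multiplicity of $\lambda^\perp$ in $\dv F$.

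Lift $P$ to integers, and consider the finite product
\[
\Pi=\prod_{\substack{\lambda\in(L'\cap u_1^\perp)/\ZZ u_1\\ \lambda\text{ a wall}}}(1-\ee^\lambda)^{P(\lambda)}.
\]
Its divisor is the part of $Z(P)$ supported on walls. Let $\Pi_T$ be obtained from $\Pi$ by applying $f\mapsto f^p/\prod_{i=0}^{p-1}f\circ h_{i/p}$ for all $p\in T$. Then $F$ and $\Pi_T$ have the same multiplicity modulo $n$ at every prime $\pi$ as above. By \eqref{eq:product} and \eqref{eq:unit}, the only primes of $R[1/\ell]$ dividing $\Psi$ are $x$, $\xi$ and such primes $\pi$. Lemma~\ref{lem:val} therefore gives
\[
F=c'\,\xi^{i'}\,(1+\epsilon_1\xi+\cdots)\,A^n\,\Pi_T ,
\]
with $c'$ in the fraction field of $O[[x]]$, the third factor in $R$, and $A$ in the fraction field of $R$.

Let $\fO$ be the localization of $O[[x]]$ at the maximal ideal of $O$. By Lemma~\ref{lem:model}(2), Fourier expansion makes $\fO$ an extension of the local ring at some $\eta$, and sends generators of $\hodge_\eta$ and $\cL_\eta$ to a unit and to a unit multiple of $\xi$. We may thus compute the image of $\nu_\eta(F)$ by applying $\nu$ over $\fO$, in the variable $\xi$. We have $\nu(\Pi\circ h_t)=e(t)\nu(\Pi)$, and hence $\nu(\Pi_T)=c_T\nu(\Pi)$. We obtain
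\[
\phi\zeta\equiv\epsilon_1\xi-c_T\sum_{\lambda\text{ a wall},\ \deg\lambda=1}P(\lambda)\,\ee^\lambda\pmod n
\]
in $\xi\,O((x))$, where $\lambda$ is taken modulo $\ZZ u_1$. The monomial $\ee^{\lambda_0}$ involves a negative power of $x$, whereas $\epsilon_1\in O[[x]]$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
The theta decomposition of $\phi$ is a weakly holomorphic form $\widetilde H$ of weight $3/2-k$ for $\bar\rho_{\widetilde L}$, with coefficients in $\ZZ_{(\ell)}$. On the domain of $\widetilde L$ we have
\[
\phi\zeta=\sum_{\tilde\lambda\in(\widetilde L'\cap u_1^\perp)/\ZZ u_1,\ \deg\tilde\lambda=1}\widetilde H(\tilde\lambda)\,\ee^{\tilde\lambda}.
\]
This holds by definition for $u_1=u$, and by $\SL_2(\ZZ)$-invariance for all primitive $u_1\in J$. Contract $\widetilde H$ with the theta series of the rank one lattice $L^\perp\subset\widetilde L$, as in \cite{Ma}. The result is a weakly holomorphic form $H$ of weight $2-k$ for $\bar\rho_L$, such that $H(\lambda)$ is the sum of the $\widetilde H(\tilde\lambda)$ over all $\tilde\lambda\in\widetilde L'$ projecting to $\lambda$. Hence $\phi\zeta|_\cD=\sum_{\deg\lambda=1}H(\lambda)\ee^\lambda$ at every $u_1$. By Proposition~\ref{prop:cusp}, the element $Q=c_TP+P_H$ satisfies
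\begin{equation}\label{eq:vanish}
\sum_{t\in\QQ/\ZZ}e(t)\,Q(\lambda_0+tu_1)\equiv0\pmod n
\end{equation}
for all $u_1$ and $\lambda_0$ as in that proposition. Since $c_T$ is prime to $\ell$, it remains to show that $Q\in\sum_{p\mid N}\cP_p$.

Fix $(m,\mu)$. As $L$ splits off $U$, there is $\lambda_0\in L+\mu$ with $q(\lambda_0)=m$ and $(\lambda_0,u)=1$. Put $c=(\lambda_0,w)$, $u_1=cu-w$ and $w_1=u$. Then $\lambda_0\perp u_1$ and $\deg\lambda_0=1$. We have $(u_1,L)=N'\ZZ$, where $N'=\gcd(c,N)$ depends only on $\mu$, and $u_1/N'\equiv-w/N'\pmod L$. Consider
\[
Q_{m,\mu}(X)=\sum_{i\bmod N'}Q(m,\mu-iw/N')\,X^i\in(\ZZ/n)[X]/(X^{N'}-1).
\]
By \eqref{eq:vanish} this is a multiple of the $N'$-th cyclotomic polynomial. It is therefore annihilated by $\prod_{p\mid N'}(X^{N'/p}-1)$.

The group $\cP_p$ consists of the functions that are supported where $p\mid(\mu,w)$ and are invariant under $\mu\mapsto\mu+w/p$. For $p\mid N$ different from $\ell$, restriction and averaging define commuting projectors $\pi_p\colon\cP_L\to\cP_p$. On the polynomials above, $1-\pi_p$ acts as a multiple of $X^{N'/p}-1$ if $p\mid N'$, and as the identity otherwise. Let $Q'=\prod_{p\ne\ell}(1-\pi_p)Q$. Then $Q'_{m,\mu}$ vanishes if $\ell\nmid N'$, and is annihilated by $X^{N'/\ell}-1$ if $\ell\mid N'$. This means that $Q'=0$ if $\ell\nmid N$, and that $Q'\in\cP_\ell$ if $\ell\mid N$. Since $Q-Q'\in\sum_{p\ne\ell}\cP_p$, the proof is complete.
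\end{proof}

\section{The integral injectivity of the Kudla--Millson lift}\label{sec:inj}

In this section we prove the results of the introduction. They follow from the next theorem, in which we make no assumption on $N$.

\begin{thm}\label{thm:converse}
Let $L$ be as in Theorem~\ref{thm:main}, let $n$ be a prime power, and let $P\in\cP_L$ be such that $Z(P)$ is trivial. Then $24P\in\cW_L$, and $\{P,24g\}=0$ for all $g\in S^k_L(\ZZ)$.
\end{thm}

We first iterate Theorem~\ref{thm:key}.

\begin{lemma}\label{lem:ind}
Suppose that $N=p_0N_0$, where $p_0\ge5$ is a prime not dividing $\ell N_0$. If $Z(P)$ is trivial, then $P\in\cW_L+\cP_{p_0}$.
\end{lemma}

\begin{proof}
Order the divisors of $N_0$ first by the size of their prime-to-$\ell$ part, and then by size. Denote this total order by $\prec$. Suppose that
\[
P\in\cW_L+\cP_{p_0}+\sum_{d'\succeq d}\cP_{d'},
\]
which is true for $d=1$. It suffices to show that the term $\cP_d$ can be dropped. Subtracting an element of $\cW_L$, we may assume that $P=Q+P_d+\sum_{d'\succ d}P_{d'}$, with $Q\in\cP_{p_0}$ and $P_{d'}\in\cP_{d'}$. The terms with $d\mid d'$ can be absorbed into $P_d$. For each remaining $d'$ there is a prime $p\ne\ell$ with $v_p(d')>v_p(d)$.

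Let $T$ be the set of primes $p\mid N$ different from $\ell$, put $t_p=p^{-v_p(d)-1}$, and apply the operator
\[
\prod_{p\in T}\Big(p-\sum_{i=0}^{p-1}h_{it_p}\Big)
\]
to $Z(P)$. The result is trivial. The operator annihilates $Z(Q)$ and the remaining $Z(P_{d'})$, because these divisors are invariant under $h_{1/p_0}$ and $h_{1/d'}$ respectively. On $Z(P_d)$, which is invariant under $h_{1/d}$, it agrees with the operator $\delta_T$ attached to the lattice $L_d$ and the vector $w/d$. The integer $N$ attached to this pair is $N/d$, a multiple of $p_0$. Theorem~\ref{thm:key} for $L_d$ gives
\[
P_d\in\cW_{L_d}+\sum_{p\mid N/d}\cP_{dp}.
\]
Since $\cP_{dp_0}\subset\cP_{p_0}$, and $dp\succ d$ for all other $p$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Dirichlet's theorem there is a prime $p_0\ge5$, not dividing $\ell N|L'/L|$, such that the integer $(p_0^2-1)/24$ is prime to $\ell$. Let
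\[
L^\flat=\{\lambda\in L:(\lambda,w)\in p_0N\ZZ\}.
\]
This sublattice has index $p_0$, splits off $U$, and satisfies $(w,L^\flat)=p_0N\ZZ$. Put $L^\natural=L^\flat+\ZZ w/p_0$. By Lemma~\ref{lem:ind},
\begin{equation}\label{eq:flat}
P\in\cW_{L^\flat}+\cP_{L^\natural}.
\end{equation}

The discriminant form of $L^\flat$ is the orthogonal sum of $L'/L$ and a form $D$ of order $p_0^2$. The latter contains the distinct isotropic subgroups $I=L/L^\flat$ and $I'=L^\natural/L^\flat$ of order $p_0$. Their characteristic functions are invariant under the Weil representation of $D$. Hence so is $\chi=p_0\mathbf 1_I-\mathbf 1_{I'}$, and
\[
\sum_{i\in I}\chi(i)=p_0^2-1,\qquad\sum_{i\in I'}\chi(i)=0,\qquad\chi(0)=p_0-1 .
\]
Contraction with $\chi$ maps $\cW_{L^\flat}$ to $\cW_L$, annihilates $\cP_{L^\natural}$, and is multiplication by $p_0^2-1$ on $\cP_L$. So \eqref{eq:flat} implies that $24P\in\cW_L$.

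For $g\in S^k_L(\ZZ)$, the form $g\otimes\chi\in S^k_{L^\flat}(\ZZ)$ is even because $\chi(0)$ is even. It pairs to zero with $\cW_{L^\flat}$ and with $\cP_{L^\natural}$. Hence $\{P,(p_0^2-1)g\}=\{P,g\otimes\chi\}=0$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S\subset S^k_L(\ZZ)$ be the lattice of even forms, and let $S_\Gamma\subset S$ be the group of all $\theta_C$ with $C\in H_2^0(\Gamma)$. Suppose that $24g\notin S_\Gamma$. Then there are a prime power $n$ and a homomorphism $S\to\ZZ/n$ that vanishes on $S_\Gamma$ but not on $24g$.

Consider on $S$ the functionals $c(m,\mu)$ for $2\mu\ne0$ and $c(m,\mu)/2$ for $2\mu=0$. A form on which they are all divisible by a prime is divisible by that prime in $S$. Hence they generate $\operatorname{Hom}(S,\ZZ)$, and our homomorphism equals $\{P,\cdot\}$ for some $P\in\cP_L$. By \eqref{eq:pair} the divisor $Z(P)$ is trivial. Theorem~\ref{thm:converse} gives $\{P,24g\}=0$, a contradiction.
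\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Let $f\in S^\sharp$. If the periods of $\KM(f)$ over $H_2^0(\Gamma)$ are divisible by $\ell$, then so is $24(f,g)$ for every $g\in S^k_L(\ZZ)$. Hence $f\in\ell S^\sharp$.

(2) By Theorem~\ref{thm:main} it suffices to find, for each prime $\ell\ge5$, a class $C$ such that $\ell\nmid\omega\cdot C$. If there is none, then $\omega$ vanishes modulo $\ell$ on a subgroup of finite index, as in the proof of Proposition~\ref{prop:kummer}. The space $V$ contains a split subspace of signature $(3,2)$, whose spin group is $\Sp_4$. Up to sign, $\omega$ pulls back to the class of the universal cover of $\Sp_4(\RR)$. The connected $\ell$-fold cover would therefore split over a subgroup of finite index of $\Sp_4(\ZZ)$. This contradicts Deligne's theorem \cite{Del}, by which every subgroup of finite index in the preimage of $\Sp_4(\ZZ)$ in the universal cover contains $2\pi_1(\Sp_4(\RR))$.
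\end{proof}

\section{The case of the primes 2 and 3}\label{sec:23}

In this section we bound the constant of Theorem~\ref{thm:main} from below. Let $L=U\oplus U\oplus\ZZ^2$, where $\ZZ^2$ carries the form $q(x)=x_1^2+x_2^2$. Then $b=4$ and $k=3$. Put $\mu_1=(1/2,0)$ and $\mu_2=(0,1/2)$. The theta series
\[
g=2\sum_{x\in(\frac12\ZZ)^2}(x_1^2-x_2^2)\,e\big(q(x)\tau\big)\,\fe_x=e(\tau/4)(\fe_{\mu_1}-\fe_{\mu_2})+\cdots
\]
lies in $S^3_L(\ZZ)$.

\begin{prop}
Let $L^\flat=U\oplus U\oplus72\ZZ^2$, and let $\Gamma\subset\Gamma(L^\flat)$ be torsion-free of finite index. If $\theta_C=cg$ for some $C\in H_2(X_\Gamma,\ZZ)$, then $12$ divides $c$.
\end{prop}

\begin{proof}
We omit $\tau$ from the notation and put $t=2\pi iy$, so that $\vartheta(y)=t+O(t^3)$. The division polynomial $\psi_j=\vartheta(jy)/\vartheta(y)^{j^2}$ is an elliptic function of weight $j^2-1$ with leading term $jt^{1-j^2}$. Hence
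\[
Q=\psi_2^3\,\psi_3^2\,\Big(\frac{\psi_6}{\psi_2\psi_3}\Big)^{215}
\]
is elliptic of weight $5185=72^2+1$, has poles only on $\ZZ+\ZZ\tau$, and has leading term $72t^{-5185}$. Let $\wp=t^{-2}+O(t^2)$ be the Weierstrass function divided by $(2\pi i)^2$. The simple poles cancel in
\[
\Phi(y)=12\,\wp(y)\,\vartheta(72y)-12\,Q(y)\,\vartheta(y)^{5184}.
\]
So $\Phi$ is holomorphic, and it transforms like $\vartheta(72y)$ but with weight $1$. Expand $\wp-1/12$, $Q$ and $\vartheta$ in powers of $e(\tau)$. The coefficients are quotients of integral Laurent polynomials in $e(y/2)$ by monic integral polynomials. The same then holds for $(\Phi-\vartheta(72y))/12$, whose coefficients have no poles. Hence $\Phi$ has integral Fourier coefficients, and $\Phi\equiv\vartheta(72y)\pmod{12}$.

It follows that $\Phi((z_1+z_2)/72)\,\vartheta(z_1-z_2)$ is a weak Jacobi form of weight $0$ for the lattice $72\ZZ^2$, with integral coefficients. It is congruent modulo $12$ to
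\[
\vartheta(z_1+z_2)\vartheta(z_1-z_2)=e(z_1)+e(-z_1)-e(z_2)-e(-z_2)+O\big(e(\tau)\big).
\]
The latter is a weak Jacobi form for $\ZZ^2$, whose theta decomposition has principal part $e(-\tau/4)(\fe_{\mu_1}-\fe_{\mu_2})$. Let $n\in\{3,4\}$, and let $P\in\cP_L$ be this principal part. We have shown that $P\in\cW_{L^\flat}$. Since $\theta_C$ is a cusp form, we have $C\in H_2^0(\Gamma)$, and so $Z(P)\cdot C=0$ by \eqref{eq:pair} for $L^\flat$. On the other hand $Z(P)\cdot C=\{P,cg\}=c$ by \eqref{eq:pair} for $L$. Thus $c$ is divisible by $3$ and by $4$.
\end{proof}

\end{document}
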